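# Geometric rigidity of smooth iterated function systems without conformality or separation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Käenmäki proved that one weak tangent plane forces the attractor of a $C^2$ iterated function system into a $C^1$ submanifold, provided the maps are conformal on the attractor and satisfy pinching and separation conditions. We prove a rigidity theorem for arbitrary finite systems of contracting diffeomorphisms. Each system has an exponent $\kappa\in[1,\infty)$, equal to $1$ in the conformal case. Let the maps be $C^r$ and let $\kappa<s\le r$. Contact of order $s$ with a $C^s$ submanifold, at one point and along one sequence of scales, forces the attractor into a $C^r$ submanifold of the same dimension. If the attractor lies in no such submanifold, its stationary measures have power decay near every $C^s$ submanifold of that dimension. The threshold $\kappa$ is sharp.

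## 1. Introduction

### Previous results

Käenmäki [K2] considers $C^2$ maps that are conformal on their attractor $E$ and whose derivatives have singular values in $[\underline s,\overline s]$, where $\overline s^{\,2}\le\underline s$. He also assumes the open set condition and a boundary density condition. He proves that a weak $l$-dimensional tangent plane at one point forces $E$ into an $l$-dimensional $C^1$ submanifold.

More is known for maps that are conformal on an open set, which for $d\ge2$ are Möbius or (anti)holomorphic. Under the open set condition, rigidity theorems are due to Mattila [M1], Käenmäki [K1], Mayer–Urbański [MU] and Das–Simmons–Urbański [DSU]. Power decay near hyperplanes is due to Urbański [U]. Bandt–Kravchenko [BK] treat tangents without separation. Huang–Li–Velani [HLV, Proposition 3.1] show, without separation, that a Gibbs measure vanishes on all $l$-dimensional $C^1$ submanifolds unless $E$ lies in an analytic one.

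The non-conformal results of this type that I know concern affine maps. Simple self-affine $C^2$ curves in the plane are parabolic arcs or segments [BK]. Feng–Käenmäki [FK] classify the analytic curves containing a self-affine set. Hochman–Rapaport [HR, §5.2] treat the mass that irreducible planar self-affine measures give to algebraic curves.

### Setting

Let $r\in(1,\infty]\cup\{\mathrm{an}\}$. Non-integer $r$ refers to the local Hölder class, and $C^{\rm an}$ means real-analytic, with the convention $\infty<\mathrm{an}$.

A **$C^r$ system** consists of a nonempty compact set $E\subset\mathbb R^d$ and finitely many $C^r$ diffeomorphisms $\varphi_i$, $i\in I$, from a neighbourhood of $E$ onto open subsets of $\mathbb R^d$, such that
$$E=\bigcup_i\varphi_i(E),\qquad \max_{w\in I^n}\Big(\operatorname{diam}E_w+\max_E\|D\varphi_w\|\Big)\to0 .$$
Here $\varphi_w=\varphi_{w_1}\circ\dots\circ\varphi_{w_n}$ and $E_w=\varphi_w(E)$. Arbitrary overlaps are allowed. We write $\pi:I^{\mathbb N}\to E$ for the coding map, $\sigma$ for the shift, and $[w]$ for cylinders in $I^{\mathbb N}$.

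Submanifolds are embedded, but need not be closed, connected or invariant. Let $\ell_q$ be the least dimension of a $C^q$ submanifold containing $E$, and put $\ell=\ell_r$.

Write $m(A)=\|A^{-1}\|^{-1}$. Let $\kappa$ be the infimum of those $\gamma$ for which there is a constant $C$ with
$$\|D\varphi_w(x)\|^\gamma\le C\,m(D\varphi_w(x))\qquad\text{for all words } w\text{ and all }x\in E.\tag{1}$$
Both sides decay at exponential rates, so $1\le\kappa<\infty$. If the maps are conformal on $E$, then (1) holds with $\gamma=1$.

We consider measures $\mu=\pi_*\nu$, where $\nu$ is a probability measure such that, for some $p>0$,
$$\nu[wi]\ge p\,\nu[w]\qquad\text{for all words }w\text{ and all }i\in I.\tag{2}$$
This includes stationary measures with positive weights and Gibbs measures of Hölder potentials. If $\nu$ is invariant and ergodic, let $\chi_1\le\chi_d$ be the almost sure exponential decay rates of the norm and of $m(\cdot)$ for the cocycle $D\varphi_{\omega|n}(\pi\sigma^n\omega)$. Put $\kappa(\nu)=\chi_d/\chi_1$. Then $\kappa(\nu)\le\kappa$.

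### Results

In the three theorems, $s\le r$ is a real number, and $M$ is a nonempty compact subset of a $C^s$ submanifold of dimension less than $\ell$.

**Theorem A (contact).**

1. If $s>\kappa$, there is $c>0$ such that
$$\sup_{x\in E\cap B(a,\rho)}\operatorname{dist}(x,M)\ge c\rho^s\qquad(a\in E,\ 0<\rho\le1).$$
2. If (1) holds with some $\gamma<\min(2,r)$, there is $c>0$ such that every affine subspace $V$ of dimension less than $\ell$ satisfies
$$\sup_{x\in E\cap B(a,\rho)}\operatorname{dist}(x,V)\ge c\rho^\gamma\qquad(a\in E,\ 0<\rho\le1).$$

**Theorem B (measures).** Let $\nu$ satisfy (2).

1. If $s>\kappa$, there are $C,\delta>0$ such that $\mu\{x:\operatorname{dist}(x,M)<\varepsilon\}\le C\varepsilon^\delta$ for all $\varepsilon>0$.
2. If $\nu$ is invariant and ergodic and $s>\kappa(\nu)$, then $\mu(M)=0$.

**Theorem C (regularity).** Suppose that, for one word $w$, the eigenvalues of $D\varphi_w$ at the fixed point $\pi(www\dots)$ satisfy $|\lambda_{\max}|^s<|\lambda_{\min}|$. Then $\ell_s=\ell_r$.

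For $C^\infty$ systems no hypothesis remains. For each $l\le d$, either $E$ lies in an $l$-dimensional $C^\infty$ submanifold, which is analytic if the maps are, or both of the following hold:

- $E$ has contact of order at most $\kappa$ with every such submanifold;
- all stationary measures with positive weights have power decay near compact pieces of every such submanifold.

To my knowledge, Theorems A–C are the first results of this kind for general nonlinear, non-conformal systems. Section 7 shows that their thresholds cannot be lowered.

For the comparison with [K2], let $t=\dim_HE$. Let $\mathfrak m$ be a measure with $\mathfrak m(B(x,\rho))\ge c\rho^t$ for $x\in E$ and small $\rho$, such as the conformal measure of [K2]. An affine $l$-plane $V\ni a$ is a *weak tangent plane* at $a\in E$ if
$$\liminf_{\rho\to0}\rho^{-t}\,\mathfrak m\{x\in B(a,\rho):\operatorname{dist}(x,V)\ge\delta\rho\}=0\quad\text{for all }\delta>0 .$$

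**Corollary D.** Suppose (1) holds with $\gamma=1$.

1. If $E$ has an $l$-dimensional weak tangent plane at one point, then $E$ lies in an $l$-dimensional $C^r$ submanifold.
2. Every $C^1$ submanifold $W$ of dimension less than $\ell$ has $\mathcal H^t(E\cap W)=0$. It also has $\mu(W)=0$ whenever (2) holds.
3. Either $\dim_HE$ exceeds the topological dimension $\dim_TE$, or $E$ lies in a $C^r$ submanifold of dimension $\dim_TE$.

This special case contains the main theorem of [K2] and both of its corollaries. It removes the separation, boundary and pinching conditions, allows $C^{1+\alpha}$ maps, and gives a submanifold as smooth as the maps.

The next corollary extends [FK] from analytic curves to finitely smooth curves.

**Corollary E.** Let $E\subset\mathbb R^d$, $d\ge2$, be a self-affine set lying in no hyperplane. Suppose one of the linear parts satisfies $|\lambda_{\max}|^s<|\lambda_{\min}|$. If $E$ lies in a $C^s$ curve, then it lies in an affine image of the moment curve $\{(x,x^2,\dots,x^d)\}$.

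I do not settle whether Theorem A(2) extends to $\gamma\ge2$. I also do not treat the infinite systems allowed in [MU, DSU].

### Method

Without conformality, the blow-ups $\varphi_w^{-1}(M)$ need not have bounded geometry, so we blow up a defining function of $M$ instead. Bounded coordinate changes turn the maps into polynomials. This is Sternberg's method [St]; see [AAM, Appendix A] and [KS] for non-autonomous versions.

The blown-up functions are then polynomials of unbounded degree, but at most times their doubling constants are bounded. This counting device is familiar from quantitative unique continuation. At those times a normal families argument finds a cylinder that stays away from $M$. Normal families are used for holomorphic systems in [FR].

## 2. Reduction to the case $\ell=d$

Decreasing $s$ slightly preserves the hypotheses of the theorems and strengthens their conclusions. We therefore assume
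$$s=k+\alpha,\qquad k\ge1\text{ an integer},\qquad0<\alpha<1 .$$
We also assume $\ell\ge1$, since otherwise there is nothing to prove.

**Lemma 1.** Let $1<q\le r$. Suppose a nonempty relatively open subset of $E$ lies in an $l$-dimensional $C^q$ submanifold. Then there is a $C^q$ diffeomorphism $\Psi$, defined near $E$, with $\Psi(E)\subset\mathbb R^l\times\{0\}$. In particular, $E$ lies in $C^q$ submanifolds of each dimension $l,\dots,d$.

*Proof.* The open subset contains a cylinder $E_w$ lying in the domain of a chart $\chi$ that flattens the submanifold. Take $\Psi=\chi\circ\varphi_w$. ∎

Call a function $\Delta:E\to[0,\infty)$ a **$\Lambda$-gauge** if the following holds. For every $a\in E$ there is a real polynomial $Q$ of degree at most $k$, with coefficients bounded by $\Lambda$, such that
$$|\nabla Q(0)|=1,\qquad |Q(x-a)|\le\Lambda\big(\Delta(x)+|x-a|^s\big)\quad(x\in E).\tag{3}$$

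**Lemma 2.** Take $\Psi$ from Lemma 1 with $q=r$ and $l=\ell$, and regard $E'=\Psi(E)$ as a subset of $\mathbb R^\ell$.

(a) There is a $C^r$ system $(\psi_i)$ in $\mathbb R^\ell$ with attractor $E'$ such that $\psi_i\circ\Psi=\Psi\circ\varphi_i$ on $E$. At points of $E'$, the derivative $D(\Psi\varphi_w\Psi^{-1})$ preserves $\mathbb R^\ell$ and restricts to $D\psi_w$.

(b) The function $\operatorname{dist}(\Psi^{-1}(\cdot),M)$ is a gauge on $E'$. The same holds for affine subspaces $V$ of dimension less than $\ell$, with $\Lambda$ independent of $V$.

*Proof.* (a) Write $\Psi\varphi_i\Psi^{-1}(u,0)=(\psi_i(u),\xi_i(u))$. Then $\xi_i=0$ on $E'$. If $D\xi_i$ were nonzero at a point of $E'$, an open piece of $E$ would lie in a $C^r$ submanifold of dimension $\ell-1$. This contradicts Lemma 1, so the assertion about derivatives holds.

The map $\psi_i$ is injective on the compact set $E'$ and has invertible derivative there. Hence it is a diffeomorphism near $E'$.

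(b) Put $\Delta=\operatorname{dist}(\Psi^{-1}(\cdot),M)$ and $T_a=D\Psi(a)^{-1}\mathbb R^\ell$. We claim that near each point $\Psi(a)\in E'$ there is a $C^s$ function $g$ on $\mathbb R^\ell$ with $\nabla g\ne0$ and $|g|\le C\Delta$ on $E'$.

If $a\notin M$, any coordinate function works. If $a\in M$, then $\dim T_a$ exceeds the dimension of the submanifold. So one of its local defining functions $f$ has $Df(a)|_{T_a}\ne0$, and we take $g=f\circ\Psi^{-1}$.

Cover $E'$ by finitely many balls $B$ such that a function $g$ as above is defined near $\overline{2B}$. For $u\in B\cap E'$, let $Q$ be the Taylor polynomial of $g(u+\cdot)/|\nabla g(u)|$. Inequality (3) holds on $2B$ by Taylor's theorem. It holds off $2B$ because $|x-u|$ is bounded below there.

Now consider an affine subspace $V$ and $a\in E$. If $\operatorname{dist}(a,V)\ge1$, the bracket in (3) is bounded below uniformly, so a coordinate function serves as $Q$. Otherwise choose $y\in V$ and a unit vector $e\in T_a$ orthogonal to $V-y$. Put $g(u)=e\cdot(\Psi^{-1}(u)-y)$. Then $|g|\le\operatorname{dist}(\Psi^{-1}(\cdot),V)$, the $C^s$ norm of $g$ near $E'$ is uniformly bounded, and $|\nabla g(\Psi a)|$ is uniformly bounded below. Conclude as before. ∎

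The map $\Psi$ is bi-Lipschitz on $E$, and $E'$ lies in no $C^r$ hypersurface of $\mathbb R^\ell$. By (a), the new system inherits (1), the inequality $s>\kappa(\nu)$, and the eigenvalue condition. **It therefore suffices to assume $\ell_r=d$ and to prove the estimates for a $\Lambda$-gauge $\Delta$ in place of the distance function.**

We may also replace the system by an iterate $(\varphi_w)_{w\in I^J}$. This preserves $E$, $\mu$, (1) and (2), the last with $p^J$ in place of $p$. So we assume
$$0<\tau\le m(D\varphi_i)\le\|D\varphi_i\|\le\tfrac14\quad\text{on }E.$$

## 3. Polynomial models

Let $B_\rho\subset\mathbb R^d$ and $\mathbb B_\rho\subset\mathbb C^d$ be the open balls of radius $\rho$ about $0$. For $\omega\in I^{\mathbb N}$ put $x_n=\pi(\sigma^n\omega)$ and
$$F_n(z)=\varphi_{\omega_n}(x_n+z)-x_{n-1},\qquad A_n=DF_n(0),\qquad F_{1,n}=F_1\circ\dots\circ F_n,$$
$$\theta_n=2\|A_n\|^s\|A_n^{-1}\|,\qquad\Theta_n=\theta_1\cdots\theta_n,\qquad m_n=m(A_1\cdots A_n).$$
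Let $P_n$ be the Taylor polynomial of $F_n$ of degree $k$ at $0$, and let $\beta=2^{1/(s+1)}$. By compactness there is $R\in(0,\frac12]$, independent of $\omega$ and $n$, with the following properties.

- $F_n$ is defined near $\overline{B_R}$, and $\|DF_n\|\le\beta\|A_n\|\le\frac12$ on $B_R$.
- There is a map $S_n$ on $B_R$ with $S_n(0)=0$, $P_n\circ S_n=\mathrm{id}$ and $\|DS_n\|\le\beta\|A_n^{-1}\|$. Its derivatives of each order are bounded uniformly.
- $P_n(\mathbb B_R)\subset\mathbb B_{R/2}$.

In particular,
$$\sup\|DS_n\|\,\big(\sup\|DF_n\|\big)^q\le\theta_n\qquad\text{for real }q\ge s.\tag{4}$$
With $u_n=\prod_{j\le n}\beta\|A_j\|$, we also have
$$F_{1,n}(B_R)\subset B_{u_n},\qquad u_n^s\le\Theta_nm_n.\tag{5}$$
Finally, define
$$K_0=1,\qquad K_n=1+\theta_nK_{n-1},\qquad K_n^*=\max_{0\le j\le n}2^{-\alpha(n-j)}K_j.$$
Call $\omega$ **pinched** if $\theta_n\le\frac12$ for all $n$. In that case $K_n^*\le2$ for all $n$.

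**Lemma 3.** There are $C_1>0$ and $\rho_0\in(0,R/4]$, independent of $\omega$, with the following properties. Put $\rho_n=\rho_0(K_n^*)^{-1/\alpha}$ and $\rho_*=2^{-1/\alpha}\rho_0$.

(a) There are maps $H_n:B_{\rho_n}\to B_{3R/8}$ with $H_n(0)=0$, $\|DH_n-\mathrm{Id}\|\le\frac12$ and Hölder seminorm $[D^kH_n]_\alpha\le C_1K_n$, such that
$$F_{1,n}=P_1\circ\dots\circ P_n\circ H_n\quad\text{on }B_{\rho_n}.\tag{6}$$
Their derivatives of orders $1,\dots,k$ are bounded by $\frac32$.

(b) Every uniform limit on $B_{\rho_*}$ of maps $H_n$ coming from pinched sequences is of class $C^r$.

*Proof.* (a) Put $H_0=\mathrm{id}$ and $H_n=S_n\circ H_{n-1}\circ F_n$. Then $P_n\circ H_n=H_{n-1}\circ F_n$, which gives (6).

We show by induction that $H_n$ is defined on $B_{\rho_n}$, has the $k$-jet of the identity at $0$, and satisfies $[D^kH_n]_\alpha\le C_1K_n$. The constant $C_1$ found below does not depend on $\rho_0$, and we choose $\rho_0$ with $C_1\rho_0^\alpha\le\frac12$. Since $K_n\rho_n^\alpha\le\rho_0^\alpha$, the inductive statement implies
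$$\|D^j(H_n-\mathrm{id})\|\le\tfrac12\quad(1\le j\le k),\qquad H_n(B_{\rho_n})\subset B_{3R/8}.\tag{7}$$

Assume the statement for $n-1$. Since $K_n^*\ge2^{-\alpha}K_{n-1}^*$, we have $\rho_n\le2\rho_{n-1}$. Hence $F_n(B_{\rho_n})\subset B_{\rho_{n-1}}$, and $H_n$ is defined on $B_{\rho_n}$. Its $k$-jet is that of $S_n\circ P_n$, which is the identity.

The chain rule gives
$$D^jH_n=(DS_n\circ H_{n-1}\circ F_n)\,(D^jH_{n-1}\circ F_n)\,(DF_n)^{\otimes j}+\mathcal R_j.\tag{8}$$
Here $\mathcal R_j$ is a universal polynomial in $D^iS_n\circ H_{n-1}\circ F_n$ and $D^iF_n$ for $1\le i\le j$, and in $D^iH_{n-1}\circ F_n$ for $1\le i<j$.

Take $j=k$. By (7) for $H_{n-1}$, all factors in (8) are bounded, and all except $D^kH_{n-1}\circ F_n$ have bounded $\alpha$-seminorm. These bounds depend only on the system, $s$ and $R$. The product rule for Hölder seminorms and (4) therefore give a constant $C_1$, independent of $\rho_0$, with
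$$[D^kH_n]_\alpha\le\theta_n[D^kH_{n-1}]_\alpha+C_1\le C_1K_n .$$

(b) All norms are now taken on $B_{\rho_*}$. Let $j$ be an integer with $k<j\le r$, and suppose the derivatives of lower order are uniformly bounded. Then (4) and (8) give
$$\|D^jH_n\|_\infty\le\tfrac12\|D^jH_{n-1}\|_\infty+C_j' .$$
By induction, the derivatives of each integer order $j\le r$ are bounded uniformly in $n$ and $\omega$. By Arzelà–Ascoli, this settles $r=\infty$.

If $r$ is finite and not an integer, the same recursion holds for the seminorm $[D^{\lfloor r\rfloor}H_n]_{r-\lfloor r\rfloor}$.

If $r$ is an integer, then $r>s$. The moduli of continuity $\varpi_n$ of $D^rH_n$ satisfy $\varpi_n(h)\le\frac12\varpi_{n-1}(h)+C(h+\varpi(h))$, where $\varpi$ is a common modulus for the $D^rF_n$. So the $D^rH_n$ are equicontinuous. In both finite cases Arzelà–Ascoli applies again.

If $r=\mathrm{an}$, choose $R$, $C_1$ and $\rho_0$ for the holomorphic extensions, and run the proof of (a) on complex balls. The $H_n$ are then holomorphic and uniformly bounded on $\mathbb B_{\rho_*}$, and Montel's theorem applies. ∎

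## 4. Finding cylinders on which a gauge is large

Write $\|G\|_\rho=\sup_{\mathbb B_\rho}|G|$. The next lemma is a Remez-type inequality with no restriction on the degree.

**Lemma 4.** Suppose $\ell_q=d$, where $1<q\le r$. Let $0<\rho\le R/4$. Let $\mathcal F$ be a family of $C^1$ maps $H:B_\rho\to\mathbb R^d$ with $H(0)=0$ and $\|DH-\mathrm{Id}\|\le\frac12$, all of whose uniform limits are $C^q$.

For every $L>1$ there are $c_0>0$ and $N\ge1$ with the following property. If $x\in E$, $H\in\mathcal F$, and $G$ is a nonzero real polynomial with $\|G\|_R\le L\|G\|_{R/2}$, then some $v\in I^N$ satisfies
$$E_v\subset B(x,\rho),\qquad |G(H(y-x))|\ge c_0\|G\|_R\quad\text{for all }y\in E_v.$$

*Proof.* Normalise $\|G\|_R=1$. We first show that
$$\sup\{|G(H(y-x))|:y\in E\cap B(x,\rho/2)\}$$
is bounded below by a positive constant.

Suppose not. By compactness of $E$, Arzelà–Ascoli and Montel, we obtain limits $x$, $H$ and $G$ such that $G$ vanishes on
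$$Z=H\big((E-x)\cap B_{\rho/2}\big)\ni0 .$$
The map $H$ is $C^q$ and $H-\mathrm{id}$ is $\frac12$-Lipschitz, so $H$ is a $C^q$ diffeomorphism onto its image. The function $G$ is holomorphic on $\mathbb B_R$, is real on $B_R$, and satisfies $\|G\|_{R/2}\ge1/L$.

Since $G\not\equiv0$, some partial derivative of $G$ is nonzero at $0$. Take a partial derivative of least order that does not vanish identically on $Z$. Its order is positive, so it equals $\partial_ig$ for an analytic function $g$ vanishing on $Z$.

Near a point of $Z$ where $\partial_ig\neq0$, the set $\{g=0\}$ is an analytic hypersurface containing $Z$. Thus an open piece of $E$ lies in a $C^q$ hypersurface. By Lemma 1, this contradicts $\ell_q=d$.

Hence there is $c_0>0$ such that some $y\in E\cap B(x,\rho/2)$ always satisfies $|G(H(y-x))|\ge2c_0$. By Cauchy's estimates, the functions $G\circ H$ are uniformly Lipschitz. A cylinder $E_v\ni y$ of sufficiently large fixed length $N$ has the required properties. ∎

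Let $\Delta$ be a $\Lambda$-gauge and let $\omega\in I^{\mathbb N}$. Take $Q$ as in (3) at $a=x_0$, and put
$$G_n=Q\circ P_1\circ\dots\circ P_n,\qquad b_n=\|G_n\|_R.$$
The inclusion $P_{n+1}(\mathbb B_R)\subset\mathbb B_{R/2}$ and Cauchy's estimate give
$$b_{n+1}\le\|G_n\|_{R/2}\le b_n,\qquad b_n\ge R|\nabla G_n(0)|\ge Rm_n\ge R\tau^n.\tag{9}$$

For $L>1$, call $n$ an **$L$-doubling time** if $b_n\le Lb_{n+1}$. The sequence $b_n$ is nonincreasing, and $b_0$ is bounded in terms of $\Lambda$. So (9) gives a constant $C_2=C_2(\Lambda)$, independent of $\omega$, such that
$$\#\{0\le n<T:n\text{ is not }L\text{-doubling}\}\le\frac{\log(b_0/b_T)}{\log L}\le\frac{C_2T}{\log L}\qquad(T\ge1).\tag{10}$$

**Proposition 5.** Suppose $\ell_r=d$. Given $\Lambda$, $K$ and $L$, there are $c>0$ and $N\ge1$ with the following property. Let $n$ be an $L$-doubling time, and assume one of the following:

- $\omega$ is pinched;
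- $\ell_s=d$ and $K_n^*\le K$.

If $\Theta_n\le c$, there is $v\in I^N$ such that
$$E_{(\omega|n)v}\subset x_0+F_{1,n}(B_{\rho_n}),\qquad \Delta\ge c\,m_n\ \text{ on }E_{(\omega|n)v}.$$

*Proof.* By Lemma 3, the relevant maps $H_n$ form a family as in Lemma 4. In the first case take $q=r$ and $\rho=\rho_*$. In the second take $q=s$ and $\rho=\rho_0K^{-1/\alpha}$; uniform limits are $C^s$ because the $C^{k,\alpha}$ norms are bounded.

By (9), $\|G_n\|_R\le L\|G_n\|_{R/2}$. Apply Lemma 4 to $x_n$, $H_n$ and $G_n$ to obtain $v$.

For $y\in E_v$ put $y'=\varphi_{\omega|n}(y)=x_0+F_{1,n}(y-x_n)$. By (9), (6), (3) and (5),
$$c_0Rm_n\le|G_n(H_n(y-x_n))|=|Q(y'-x_0)|\le\Lambda\big(\Delta(y')+\Theta_nm_n\big).$$
Take $c=c_0R/(2\Lambda)$. ∎

## 5. Proofs of the theorems

### Theorem C

Clearly $\ell_s\le\ell_r$. Suppose $\ell_s<\ell_r$. Then Lemma 2 applies with $M=E$, so $\Delta\equiv0$ is a gauge for the reduced system.

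Let $A$ be the derivative at the given fixed point. By the spectral radius formula, $2\|A^j\|^s\|A^{-j}\|\le\frac12$ for large $j$. Hence $\omega=www\dots$ is pinched for a suitable iterate of the system.

By (10), there are infinitely many $L$-doubling times if $L$ is large. Since $\Theta_n\to0$, Proposition 5 gives a cylinder on which $\Delta>0$. This is a contradiction. ∎

### Theorem A

If $s>\kappa$, then $\|D\varphi_w\|^s/m(D\varphi_w)\to0$ uniformly on $E$ as $|w|\to\infty$. After passing to an iterate, every sequence is pinched, and $\Theta_n\le2^{-n}$.

(1) Define $\eta\in(0,\frac12]$ by $\tau^\eta=\frac12$. Choose $L$ with $2C_2/\log L<\eta$.

Let $a=\pi\omega$ and $\rho<1$, and let $n$ be the least integer with $u_n\le\rho$. Then $u_n\ge\tau\rho$, so (5) gives $m_n\ge2^n(\tau\rho)^s$. By (10) with $T=2n$, there is an $L$-doubling time $j\in[n,n+\eta n]$. It satisfies
$$m_j\ge\tau^{\eta n}m_n\ge(\tau\rho)^s .$$

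Since $\rho\ge\tau^n$, we have $\Theta_j\le c$ once $\rho$ is below a threshold independent of $a$. Proposition 5 and (5) then give a point of $E\cap B(a,\rho)$ at which $\Delta\ge c(\tau\rho)^s$. The remaining radii follow by monotonicity.

(2) Choose $s\in(\gamma,\min(2,r))$. Then $k=1$ and $P_n=A_n$. The function $G_n$ is affine, so $b_n=|Q(0)|+R|\nabla G_n|$ and $b_{n+1}\ge\tau b_n$. Thus every time is $\tau^{-1}$-doubling.

Put $a_n=\|A_1\cdots A_n\|$. By (6), $F_{1,n}(B_{\rho_n})\subset B_{a_n}$. By (1), $m_n\ge a_n^\gamma/C$. Proposition 5 gives $c'$, $N$ and $n_1$, depending on the gauge only through $\Lambda$, with the following property. For all $\omega$ and all $n\ge n_1$, some $v\in I^N$ satisfies
$$E_{(\omega|n)v}\subset B(\pi\omega,a_n),\qquad\Delta\ge c'a_n^\gamma\ \text{ on }E_{(\omega|n)v}.\tag{11}$$
Since $\tau a_n\le a_{n+1}\le a_n/4$, the claim follows. ∎

### Theorem B

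(1) Again we may assume that every sequence is pinched. Choose $L$ with $C_2/\log L\le\frac12$. Take $c$ and $N$ from Proposition 5, and choose $n_1$ with $2^{-n_1}\le c$.

For a large integer $T$ let $X=\{\omega:\Delta(\pi\omega)<c\tau^T\}$. Call a word $w$ *porous* if $[wv]\cap X=\emptyset$ for some $v\in I^N$, and fix one such $v=v(w)$. By (10) and Proposition 5, every $\omega$ has at least $T/2-n_1$ porous prefixes.

Let $t_1$ be the length of the first porous prefix. Let $t_{j+1}$ be the first length at least $t_j+N$ of a porous prefix. These are stopping times, and the first $h=\lfloor(T/2-n_1)/N\rfloor$ of them are always finite.

Given $\omega|t_j$, the next $N$ letters equal $v(\omega|t_j)$ with probability at least $p^N$, by (2). For $\omega\in X$ this never happens. Hence $\nu(X)\le(1-p^N)^h$. This is exponentially small in $T$, as required.

(2) Put $X=\{\Delta\circ\pi=0\}$. We must show that $\nu(X)=0$. Work first with the reduced system before any iteration, so that $\nu$ is ergodic.

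*Step 1: choosing an iterate.* Let $f_J$ be the function $\log\theta_1$ for the $J$-th iterate. By Kingman's theorem, $f_J/J$ converges in $L^1$ to a constant. This constant is negative because $s>\kappa(\nu)$.

The Birkhoff limit of $f_J/J$ under $\sigma^J$ is a conditional expectation of $f_J/J$. It therefore converges in $L^1$ to the same constant, and is negative on a set whose measure tends to $1$.

So it suffices to pass to an arbitrary large iterate and prove $\nu(X\cap\Omega)=0$, where
$$\Omega=\{\omega:\lim\tfrac1n\log\Theta_n<0\}$$
is an invariant set of positive measure. Ergodicity is not used again.

*Step 2: $\ell_s=d$.* Take $\omega\in\Omega$, and let $\omega'$ be the periodic sequence with period $\omega|n$. The function $\log\theta_1$ is uniformly continuous on $I^{\mathbb N}$. Hence
$$\log\Theta_n(\omega')=\log\Theta_n(\omega)+o(n)<0$$
for large $n$. The derivative $A$ of $\varphi_{\omega|n}$ at its fixed point therefore satisfies $\|A\|^s<m(A)$. Theorem C gives $\ell_s=\ell_r=d$.

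*Step 3: $K_n^*$ is often bounded.* Pass to the two-sided extension of $\nu$, so that $\theta_j=\theta_1\circ\sigma^{j-1}$ is defined for all $j\in\mathbb Z$. Backward and forward Birkhoff limits agree almost everywhere. Hence
$$\hat K=1+\theta_0+\theta_0\theta_{-1}+\cdots$$
is finite almost everywhere on $\Omega$. It satisfies $\hat K\circ\sigma=1+\theta_1\hat K$, so $K_n\le\hat K\circ\sigma^n$.

The same identity shows that $\log\hat K\circ\sigma-\log\hat K$ is bounded. By Birkhoff's theorem, $\frac1j\log\hat K\circ\sigma^{-j}$ converges almost everywhere on $\Omega$. By Poincaré recurrence the limit is $0$. Thus
$$\hat K^*=\sup_{j\ge0}2^{-\alpha j}\hat K\circ\sigma^{-j}$$
is finite almost everywhere on $\Omega$, and $K_n^*\le\hat K^*\circ\sigma^n$.

Almost every point of a measurable set returns to it with positive frequency. So for almost every $\omega\in\Omega$ there is $K$ such that $\{n:K_n^*\le K\}$ has positive lower density.

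*Step 4: conclusion.* Fix such an $\omega$, and choose $L$ with $C_2/\log L$ smaller than this density. By (10), infinitely many $L$-doubling times satisfy $K_n^*\le K$. Also $\Theta_n\to0$.

Proposition 5 gives $N=N(\omega)$ such that, for infinitely many $n$, some $[(\omega|n)v]$ with $v\in I^N$ misses $X$. Hence
$$\liminf_n\frac{\nu(X\cap[\omega|n])}{\nu[\omega|n]}\le1-p^N<1 .$$
By martingale convergence, this ratio tends to $1$ for almost every $\omega\in X$. Therefore $\nu(X\cap\Omega)=0$. ∎

## 6. Proofs of the corollaries

### Corollary D

Theorem A(2) with $\gamma=1$ gives $\delta>0$ with the following property. For every $a\in E$, every $\rho\le1$ and every affine $V$ with $\dim V<\ell$, there is $x\in E$ such that
$$B(x,\delta\rho)\subset\{y\in B(a,\rho):\operatorname{dist}(y,V)\ge\delta\rho\}.\tag{12}$$

(1) By (12) and the lower bound on $\mathfrak m$, there is no weak tangent plane of dimension less than $\ell$. So $l\ge\ell$, and Lemma 1 applies.

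(2) Let $a\in E\cap W$, and let $V$ be the affine tangent plane of $W$ at $a$. Then $W\cap B(a,\rho)$ lies within distance $o(\rho)$ of $V$.

By (11), whenever $\pi\omega=a$ and $n$ is large, some $E_{(\omega|n)v}$ with $v\in I^N$ misses $W$. Martingale convergence gives $\mu(W)=0$, as in Step 4 above.

For the Hausdorff measure, we first work in the reduced system, with the notation of the proof of Theorem A(2). Choose $n_0$ such that all cylinders of length $n_0$ have diameter less than $\rho_*$. With $w=\omega_{n+1}\dots\omega_{n+n_0}$, formula (6) gives
$$\varphi_{\omega|n+n_0}(x)=x_0+A_1\cdots A_nH_n(\varphi_w(x)-x_n)\qquad(x\in E).$$
This map sends $E$ into $E\cap B(x_0,a_n)$. It multiplies distances by at least a constant times $a_n$, since $m_n\ge a_n/C$.

Consequently, for all $a\in E$ and $\rho\le1$ there is a map $g:E\to E\cap B(a,\rho)$ with $|g(x)-g(y)|\ge c\rho|x-y|$. This property is bi-Lipschitz invariant, so it holds for the original set. Every compact set with this property has $\mathcal H^t(E)<\infty$ for $t=\dim_HE$ [Fa, Theorem 3.2].

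If $\mathcal H^t(E)=0$ we are done. Otherwise the maps $g$ show that $\mathcal H^t(E\cap B(x,\rho))\ge c\rho^t$ for all $x\in E$. By (12), the set $E\setminus W$ then has positive upper $t$-density at every point of $E\cap W$. But a measurable set of finite $\mathcal H^t$ measure has density zero at $\mathcal H^t$-almost every point outside it [M2, Theorem 6.2]. Hence $\mathcal H^t(E\cap W)=0$.

(3) Put $l=\dim_TE$. Then $l\le t\le\ell$, by Szpilrajn's inequality. Suppose $l=t<\ell$. Part (2), applied to a point, excludes $l=0$. We now follow an argument of Federer [Fe].

By part (2) and its proof, $E$ is purely $l$-unrectifiable and $\mathcal H^l(E)<\infty$. By the Besicovitch–Federer theorem [M2, Theorem 18.1], almost all projections of $E$ onto $l$-planes are null. After a rotation, this holds for all coordinate $l$-planes.

Almost every translate of $E$ then contains no point with $l$ rational coordinates. The set of points with at most $l-1$ rational coordinates has topological dimension at most $l-1$ [HW, Chapters II–III]. This contradicts $\dim_TE=l$. ∎

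### Corollary E

By Theorem C with $r=\mathrm{an}$, the set $E$ lies in a one-dimensional analytic submanifold. A small cylinder $E_w$ therefore lies in a compact analytic arc. This cylinder is itself self-affine and lies in no hyperplane.

The main theorem of [FK] states that an analytic arc which lies in no hyperplane and contains a nontrivial self-affine set is an affine image of an arc of the moment curve. Apply $\varphi_w^{-1}$. ∎

## 7. Sharpness

In the first two examples, fix any $\kappa>1$. Both systems are affine, so we take $r=\mathrm{an}$. In both, (1) holds exactly for $\gamma\ge\kappa$, and $\kappa(\nu)=\kappa$ for every ergodic $\nu$. The eigenvalue condition of Theorem C is equivalent to $s>\kappa$.

**Example 1: the order of contact.** Let $b=2^{-\kappa}$ and $\varphi_i(x,y)=((x+i)/2,\ b(y+i))$ for $i=0,1$. Then
$$\pi\omega=\Big(\sum\omega_n2^{-n},\ \sum\omega_nb^n\Big),$$
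and $0\le y\le x^\kappa/(1-b)$ on $E$. So $E\cap B(0,\rho)$ lies within distance $O(\rho^\kappa)$ of the horizontal axis.

A $C^1$ curve containing $E$ would therefore be a graph over that axis near $0$. But $\pi(0^n10^\infty)$ and $\pi(0^{n+1}1^\infty)$ are distinct points with the same first coordinate. Hence $E$ lies in no $C^1$ curve, and $\ell=2$.

Thus no exponent below $\kappa$ is possible in Theorem A. In particular, a tangent plane alone does not give rigidity without conformality.

**Example 2: the smoothness of $M$.** Let $\varphi_i(x,y)=((x+i)/3,\ 3^{-\kappa}(y+i))$ for $i=0,1$. If two codes first differ at place $n$, then $|x-x'|\ge3^{-n}/2$ and $|y-y'|\le C3^{-\kappa n}$. So $|y-y'|\le C'|x-x'|^\kappa$ on $E$.

Apply Whitney's extension theorem [S, Chapter VI] with all derivatives prescribed to be zero. It shows that $E$ lies in a $C^s$ graph for every $s\in(1,\kappa)$, and also for $s=\kappa$ when $\kappa$ is not an integer.

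An analytic curve containing $E$ would be, near $0$, the graph of a function whose derivative vanishes on a set accumulating at $0$. That function would be constant, which is false. So $\ell=2$.

Hence the conclusions of Theorems A(1), B and C all fail for these values of $s$.

**Example 3: $C^1$ maps do not suffice.** For $\omega\in\{0,1\}^{\mathbb N}$ put
$$z(\omega)=\sum_n\omega_n4^{-n}e^{\mathrm i\sqrt n}\in\mathbb C.$$
Let $E$ be the set of these points, and define $\varphi_j(z(\omega))=z(j\omega)$ for $j=0,1$. If the codes of $z$ and $z'$ first differ at place $n$, then $|z-z'|\ge\frac23 4^{-n}$ and
$$\varphi_j(z)-\varphi_j(z')-\tfrac14(z-z')=O(4^{-n}n^{-1/2}).$$
By Whitney's theorem, the $\varphi_j$ extend to $C^1$ maps with derivative $\frac14\mathrm{Id}$ on $E$. Being injective on $E$, they are diffeomorphisms near $E$.

The set $E\cap B(0,4^{-n})$ lies within distance $O(4^{-n}n^{-1/2})$ of the line $e^{\mathrm i\sqrt n}\mathbb R$. Yet $E$ lies in no $C^1$ curve, because the points $4^{-n}e^{\mathrm i\sqrt n}$ approach $0$ from every direction. So Theorem A(2) fails for $r=\gamma=1$.
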